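\documentclass[reprint,amsmath,amssymb,prl]{revtex4-1}
\begin{document}

\title{Conformal invariance in the derivative expansion: the limits of choosing the regulator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The derivative expansion of the nonperturbative renormalization group violates the special conformal Ward identity, and making this violation small has become a way of choosing the regulator. In three dimensions the violation has been studied numerically, at low orders and for a few families of regulators. We compute terms of its large-field expansion in closed form, for an arbitrary regulator and with no expansion in the coupling. For an Ising fixed point with the usual large-field behavior, we deduce that no regulator satisfies the identity at order four, or at any higher order, of the full derivative expansion. At order two, no non-increasing regulator satisfies it for a nontrivial scalar operator. At order four, however, the source-free identity is restored exactly, for every regulator, by adding one explicit term to the transformation law of the field.
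\end{abstract}

\maketitle

{\it Introduction.} Many critical points are invariant under the whole conformal group \cite{Polyakov}, whereas the renormalization group makes use of dilatations only. In the nonperturbative renormalization group (NPRG) \cite{Wetterich,Morris93}, both symmetries are expressed by Ward identities that involve the infrared regulator \cite{DTW,Rosten,DPTW}. The identity for dilatations is the fixed-point equation. It is usually solved within the derivative expansion (DE), which gives accurate exponents once the regulator is fixed by the Principle of Minimal Sensitivity (PMS) \cite{Canet,Balog19}. The special conformal identity is then left over as a constraint.

Balog, De Polsi, Tissier and Wschebor \cite{BDTW} evaluated this constraint for the three-dimensional Ising model at order $\mathcal O(\partial^4)$. They found it violated and proposed to choose the regulator that minimizes the violation, the Principle of Maximal Conformality (PMC). With a source for composite operators, a constraint appears already at order $\mathcal O(\partial^2)$ \cite{DDTW,CDW}. It was recently found to improve at order $\mathcal O(\partial^4)$ for well-chosen regulators \cite{ITD}. These studies are numerical and vary the amplitude of a given profile. A heuristic explanation of the agreement between PMC and PMS is given in Ref.~\cite{DW}. Analytical results exist for conformal invariance at $N=\infty$ \cite{CDRW} and for the large-order behavior of the DE in perturbation theory \cite{Morris26}.

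This leaves open how far the PMC can be pushed. The regulator is an arbitrary function of one variable, and the first constraint is one function of one variable. Counting thus suggests that some regulator could satisfy the constraint exactly, which would free the PMC from the choice of a norm. The question becomes practical as optimization over several parameters develops \cite{CVZ}.

In this letter we answer it in the negative, directly in $d=3$ and, for the full DE, at every order. The method is to find, in the large-field expansion of the violation, a term that depends only on the leading amplitudes of the fixed point and on moments of the regulator, and to prove that it cannot vanish. The mechanism is related to the loss of integrability of truncated flows in the space of regulators \cite{PSSW}. We then show that the violation measured in Ref.~\cite{BDTW} can be removed exactly by other means.

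{\it NPRG and conformal invariance.} We set $d=3$ and use units where the running scale is one. The field has dimension $D=(1+\eta)/2$ and the regulator has dimension $D_R=5-\eta$. A regulator is a radial kernel $R(r)$, with $r=x-x'$, whose Fourier transform $\hat R(q)$ is smooth, non-negative, rapidly decreasing and not identically zero. For any radial kernel we write $\dot f=(D_R+r\partial_r)f$. A dot on a functional of $R$ denotes its variation along $\dot R$. The moments
\begin{equation}
M_i=\int_q q^{2i}\hat R(q),\qquad N_i=\int_r r^{2i}R(r)^2
\end{equation}
are positive and obey
\begin{equation}
\dot M_i=(D_R+2i)M_i,\qquad \dot N_i=(7-2\eta-2i)N_i .
\end{equation}
Note that $\dot R(r)=\dot M_0-\dot M_1r^2/6+\dots$

Let $\xi$ be a conformal Killing vector and $\sigma=\partial\cdot\xi/3$. Dilatations have $\sigma=1$ and special conformal transformations have $\sigma=b\cdot x$. The field varies by $\delta_\sigma\phi=(\xi\cdot\partial+D\sigma)\phi$. The source $K$ of a scalar primary of dimension $D_{\mathcal O}$ varies in the same way, with $D$ replaced by $3-D_{\mathcal O}$. The regulator varies by $\bar\sigma\dot R$, where $\bar\sigma=[\sigma(x)+\sigma(x')]/2$. Both Ward identities \cite{DTW,DDTW} then read
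\begin{equation}
\delta_\sigma\Gamma+\mathcal A(\sigma)=0,\qquad
\mathcal A(\sigma)=\tfrac12{\rm Tr}\big[(\bar\sigma\dot R)\,G\big],
\label{ward}
\end{equation}
with $G=(\Gamma^{(2)}+R)^{-1}$.

{\it Derivative expansion.} At order $\mathcal O(\partial^{2s})$, one keeps at most $2s$ derivatives in $\Gamma$ and in Eq.~(\ref{ward}), a derivative of $\sigma$ being counted like any other. We call this the full DE. The strict variant, used in the numerical work of Ref.~\cite{BDTW}, also discards products of vertices of total degree larger than $2s$ in the momenta \cite{CDW}. For $\sigma=1$, Eq.~(\ref{ward}) determines the fixed point and, at linear order in $K$, its eigenoperators. For $\sigma=b\cdot x$, its left-hand side is then an integrated local functional $\Sigma$ with at most $2s-1$ derivatives. This functional is the violation that the PMC minimizes.

For $\phi>0$, put $\mu=\phi^{1/D}$ and write
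\begin{equation}
\Gamma=\int_x\Big[U+\tfrac12Z(\partial\phi)^2+\sum_mF_m(\phi)\,O_m\Big],
\end{equation}
where the $O_m$ are monomials of order at least four in derivatives of $\ln\phi$. We call a fixed point {\it regular} if $0<\eta\le1/10$ and if, at large field,
\begin{equation}
U\simeq A_U\mu^3,\qquad Z\simeq A_Z\mu^{-\eta},\qquad F_m=O(\mu),
\label{reg}
\end{equation}
with $A_U>0$ and $A_Z\ne0$. We require that these estimates can be differentiated, and that $U''G(q)$ stays below a fixed polynomial in $q$ on the support of $\hat R$. This last condition is automatic for compact support. Otherwise it keeps the truncated propagator away from spurious poles at large momentum.

An eigenoperator is regular if its coefficient functions are $O(\mu^{D_{\mathcal O}})$, in the same sense, and its potential term behaves as $A_{\mathcal O}K\mu^{D_{\mathcal O}}$ with $A_{\mathcal O}\neq0$. These power laws are the standard boundary conditions of the DE \cite{Morris94,DDTW}, and $\eta\simeq0.04$ lies well inside the window. We do not prove the existence of such solutions. We prove the following statements about any of them.

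\begin{enumerate}
\item[(I)] In the full DE at any order $2s\ge4$, and for any regulator, a regular fixed point has $\Sigma\neq0$.
\item[(II)] At order two, full or strict, and for any non-increasing $\hat R$, the part of $\Sigma$ linear in $K$ is nonzero for every regular eigenoperator with $D_{\mathcal O}\notin\{0,D,3-D\}$. The excluded dimensions are those of the identity, the field and the equation of motion.
\item[(III)] At order four, full or strict, with $K=0$ and $Z>0$, the violation is cancelled exactly by adding a term $h(\phi)\,b\cdot\partial\phi$ to $\delta_\sigma\phi$.
\end{enumerate}

{\it Large-field expansion.} At large $\mu$ and fixed $q$, the inverse propagator is dominated by $U''\propto\mu^{2-\eta}$. We may therefore expand $\mathcal A$ under the momentum integral. It is of order $\mu^{\eta-2}$, and an error $O(\mu^{3-\omega})$ in the coefficient functions changes it only by $O(\mu^{3-\omega-D_R})$. On the other hand, $\delta_1$ multiplies a term that has $2a$ derivatives and coefficient $\mu^{3-\omega}$ by $2a-\omega$.

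The fixed-point equations are thus solved by iteration. The starting point is a scale-invariant functional $\Gamma_0$, with one undetermined amplitude for each monomial. Every further term has an exponent
\begin{equation}
\omega=3\ell+n(2-\eta)+2j,
\end{equation}
where $\ell\ge1$ counts the loops, $n\ge\ell$ the factors of $R$, and $2j$ the derivatives carried by vertices of $\Gamma_0$. Terms linear in $K$ have an extra factor $K\mu^{D_{\mathcal O}-3}$. This is an expansion in powers of the regulator at fixed order parameter, of the type introduced for spin systems in Ref.~\cite{GY}. No coupling is assumed small.

For $\omega\le14$ we have $n\le5$, so that $n\eta$ is never an integer. Hence $\omega\ne2a$, no logarithm appears, and $\omega$ determines both $n$ and $3\ell+2j$. In particular, the exponents $14-3\eta$ and $14-4\eta$ arise only from $(\ell,n,j)=(2,3,1)$ and $(2,4,0)$, respectively. It suffices to show that $\Sigma$ has a nonzero term in one of these sectors.

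The first sector involves only $A_U$ and $A_Z$, and the second, which we use at linear order in $K$, only $A_U$ and $A_{\mathcal O}$. We may therefore keep only these terms in $\Gamma_0$. It is then conformally invariant, because its kinetic term is $(\partial\psi)^2$ with $\psi\propto\mu^{1/2}$. Let $J=\delta\Gamma_0/\delta\phi$, let $W_0[J]$ be the Legendre transform of $\Gamma_0$, and let $w_n$ be its $n$th derivative, so that $G_0=w_2$. These vertices are covariant, separately at each order in $A_Z$. A diagram $\Phi$ in which they are joined by radial lines $f_i$ thus obeys
\begin{equation}
\delta_\sigma\Phi=-\sum_i\Phi[\dots,\bar\sigma\dot f_i,\dots].
\label{cov}
\end{equation}

The terms with $\ell=1$ are given by $\Gamma_1=\frac12{\rm Tr}\ln(1+G_0R)$, truncated at order $2s$. Those with $\ell=2$ are generated by
\begin{equation}
\mathcal A(\sigma)=-\tfrac12{\rm Tr}\big[(\bar\sigma\dot R)\,G\,\Gamma_1^{(2)}G\big],
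\label{two}
\end{equation}
where now $G=(G_0^{-1}+R)^{-1}$. We consider their part with exactly $2s$ derivatives. The fixed-point equation gives the term $\mathcal A(1)/(\omega-2s)$ in $\Gamma$, so that
\begin{equation}
(\omega-2s)\Sigma=\mathcal F\equiv(\omega-2s)\mathcal A(\sigma)+\delta_\sigma\mathcal A(1).
\end{equation}

Two rules follow. First, a contribution to $\mathcal A(\sigma)$ of the form $-\delta_\sigma\Phi$ drops out of $\mathcal F$. Second, a contribution $\Phi[\bar\sigma f_1,f_2,\dots]$ gives
\begin{equation}
\mathcal F=\sum_{i\ge2}\Big(\Phi[\bar\sigma f_1,..,\dot f_i,..]-\Phi[f_1,..,\bar\sigma\dot f_i,..]\Big).
\label{rule}
\end{equation}
Indeed, by dilatation covariance, multiplying by $\omega-2s$ amounts to dotting each line in turn. The term $i=1$ then cancels against the corresponding term of Eq.~(\ref{cov}).

{\it Order four and beyond.} We prove (I) in the sector $(2,3,1)$. To first order in $Z$,
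\begin{equation}
W_0=\int_x\big[w(J)-\tfrac12Y(J)(\partial J)^2\big],
\end{equation}
where $Y=Zg^2$ and $g=w''$ is the inverse curvature of the potential. From now on, primes on functions denote derivatives with respect to $J$. We have $g=g_0J^e$ and $Y=Y_0J^u$, with $g_0Y_0\ne0$ and
\begin{equation}
e=-\frac{4-2\eta}{5-\eta},\qquad u=-\frac{8-2\eta}{5-\eta}.
\end{equation}
The parts of the vertices linear in $Z$, acting on test functions, are
\begin{align}
G_0^Z[f_1,f_2]&=-\int Y\,\partial f_1\cdot\partial f_2+\dots,\nonumber\\
w_3^Z[f_1,f_2,f_3]&=-\int Y'(f_3\,\partial f_1\cdot\partial f_2+{\rm cyc.})+\dots
\label{vert}
\end{align}
The omitted terms depend only on the product of the test functions.

Without truncation, the $n=3$ part of Eq.~(\ref{two}) would be
\begin{equation}
\tfrac14V[\bar\sigma\dot R,RG_0R]+\tfrac12V[(\bar\sigma\dot R)G_0R,R]
+\tfrac14w_3[\bar\sigma\dot R,R,R]w_3 .
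\label{n3}
\end{equation}
Here $V=w_4-w_3G_0^{-1}w_3$ is the second $\phi$-derivative of $G_0$ with two propagators attached. It is symmetric in its two pairs of legs. The first two terms therefore add up to $-\delta_\sigma\frac14V[R,RG_0R]$ and drop out of $\mathcal F$.

The truncation acts as follows. Each derivative in $\Gamma_1^{(2)}$ ends either on the background or on the line $\dot R$. With $2s$ derivatives on the background, none of those in the truncated $\Gamma_1$ is left to act on $\dot R$.

The second term of Eq.~(\ref{n3}) comes from $\frac12{\rm Tr}\,G_0R$, which has at most two derivatives, and is unaffected. The first term loses the part in which both derivatives of $V$ come from $\Gamma_1$ and act on $\dot R$. Subscripts $\phi$ denoting derivatives, we have
\begin{align}
G_0^Z[1,1]&=-\int c\,(\partial\phi)^2,\nonumber\\
c&=Zg_\phi^2+2Z_\phi gg_\phi+\tfrac12Z_{\phi\phi}g^2 .
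\end{align}
The lost part of $V$ is thus $-2\sigma\dot M_1cg^2$, and the truncation adds to $\mathcal A$ the term
\begin{equation}
\tfrac12\dot M_1\int_{xx'}(\sigma cg^2)(x)\,R(r)^2\,g(x').
\label{eight}
\end{equation}
Inserting the power laws gives
\begin{equation}
cg^2=\kappa\,\frac{Y}{J^2},\qquad \kappa=\frac{16+\eta-\eta^2}{(5-\eta)^2}.
\end{equation}
The dimension of $cg^2$ is lower than that of $g$ by $D_R+2$. Rule (\ref{rule}) therefore applies to Eq.~(\ref{eight}), with $\dot M_1$ treated as a line whose two ends are at $x$.

In the third term of Eq.~(\ref{n3}), one vertex is $w_3^Z$ and the other is $g'$. Since $w_3=G_0\,\delta G_0/\delta\phi$, part of $w_3^Z$ comes from the outer propagator of Eq.~(\ref{two}) and not from $\Gamma_1$. This part is the covariant vertex
\begin{equation}
v[f_1,f_2,f_3]=G_0^Z[f_1,\rho f_2f_3],\qquad \rho=g'/g .
\end{equation}
Its two derivatives may act on $\dot R$, so it also sees the $r^2$ term of that line. The truncated third term is therefore
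\begin{equation}
\tfrac12w_3^Z[\bar\sigma\dot M_0,R,R]\,g'
-\tfrac1{12}v[\bar\sigma\dot M_1r^2,R,R]\,g'.
\label{sun}
\end{equation}

To apply Eq.~(\ref{rule}), we need the difference between placing $\sigma/2$ on the first leg of a vertex and placing it on the second. By Eq.~(\ref{vert}), it is $-\frac12Y\,b\cdot(f_1\partial f_2-f_2\partial f_1)$ for $G_0^Z$. For $w_3^Z$ it is the same with $Y$ replaced by $Y'f_3$. With $H=2R\dot R$, Eqs.~(\ref{sun}) and (\ref{eight}) then give
\begin{align}
\mathcal F=\int_{xx'}b\cdot\Big\{&-\tfrac12\dot M_0\,Y'R\,\partial\dot R\;g'(x')\nonumber\\
&+\tfrac1{24}\dot M_1Y\big[r^2\partial(\rho H)-2r\rho H\big]g'(x')\nonumber\\
&+\tfrac14\dot M_1\,cg^2\,rH\,g(x')\Big\}.
\label{F1}
\end{align}
Here $Y$, $\rho$ and $cg^2$ are taken at $x$, and $\partial=\partial_x$.

For a radial kernel $f$, the gradient expansions are
\begin{align}
\int_rf\,B(x-r)&=\sum_i\frac{\int r^{2i}f}{(2i+1)!}\nabla^{2i}B,\nonumber\\
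\int_rr f\,B(x-r)&=-\sum_i\frac{2i\int r^{2i}f}{(2i+1)!}\,\partial\nabla^{2i-2}B .
\end{align}
We use them together with $Y\partial\rho=-eY_0\,\partial J^{u-1}/(u-1)$, and we define
\begin{equation}
[\alpha,\beta]=\int_xJ^\alpha\,b\cdot\partial\,\nabla^{2s-2}J^\beta .
\end{equation}
The term of $\Sigma$ with $\omega=14-3\eta$ and $2s-1$ derivatives is then
\begin{equation}
\frac{2s\,g_0Y_0}{(2s+1)!}\;
\frac{X_1[u-1,e-1]+X_2[u-2,e]}{14-3\eta-2s},
\label{main}
\end{equation}
where, with $I_s=\int_rr^{2s-1}R\,\partial_r\dot R$,
\begin{align}
X_1&=\frac{ue}2\dot M_0I_s
+\frac{e^2}{24}\Big(2s+5+\frac{2s+1}{u-1}\Big)\dot M_1\dot N_s,\nonumber\\
X_2&=-\frac\kappa4\dot M_1\dot N_s .
\end{align}
It remains to show that this term is not zero. Put $\Omega(\alpha,\beta)=\alpha\beta(\alpha-\beta)$.

Take first $s=2$. We use the identity
\begin{equation}
\int F(J)\,b\cdot\partial J\,\nabla^2J=-\tfrac12\int F'(J)\,b\cdot\partial J\,(\partial J)^2,
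\label{ibp}
\end{equation}
which gives $[\alpha,\beta]=\frac12\Omega\int J^{\alpha+\beta-3}\,b\cdot\partial J(\partial J)^2$. The two brackets in Eq.~(\ref{main}) are thus multiples of one nonzero functional, and
\begin{align}
&X_1\Omega(u-1,e-1)+X_2\Omega(u-2,e)\nonumber\\
&\quad=\frac{2(2-\eta)}{(5-\eta)^5}\Big[p_2\,\dot M_1\dot N_2-p_1\,\dot M_0I_2\Big],
\label{s2}
\end{align}
with
\begin{align}
p_1&=12(3-\eta)(4-\eta)(13-3\eta),\nonumber\\
p_2&=(16+\eta-\eta^2)(9-2\eta)(7-\eta)\nonumber\\
&\quad-2(2-\eta)(3-\eta)(46-11\eta).
\end{align}
In our window, $p_1>0$, $p_2\ge16\times8.8\times6.9-552>0$ and $\dot N_2=(3-2\eta)N_2>0$. Integration by parts gives $\int r^3R\,\partial_rR=-\frac52N_1$ and
\begin{equation}
I_2=\tfrac52\eta N_1-\int_rr^4(\partial_rR)^2\le\Big(\tfrac52\eta-\tfrac{25}4\Big)N_1<0,
\end{equation}
where we used the Cauchy--Schwarz inequality. Both terms of Eq.~(\ref{s2}) are therefore strictly positive, whatever the regulator.

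For $s\ge3$, the two brackets are linearly independent. To see this, evaluate $J\,\delta[\alpha,\beta]/\delta J$ on $J=x_1^\lambda$, with $b$ along $x_1$. Up to a power of $x_1$ common to both brackets, it equals
\begin{equation}
\alpha\,(\lambda\beta)_{2s-1}-\beta\,(\lambda\alpha)_{2s-1},
\end{equation}
where $(z)_m=z(z-1)\cdots(z-m+1)$. The coefficients of $\lambda^2$ and $\lambda^4$ are fixed nonzero multiples of $\Omega$ and $\Omega\,[(\alpha+\beta)^2-\alpha\beta]$. The two brackets have $\Omega\neq0$ and the same $\alpha+\beta$. Their products $\alpha\beta$ differ by $u-e-1=-(9-\eta)/(5-\eta)\neq0$, which proves independence. Finally, $X_2\ne0$ because $7-2\eta-2s\neq0$. This completes the proof of (I).

{\it Composite operators.} We prove (II) in the sector $(2,4,0)$, where $\Gamma_0$ is a potential that includes the term linear in $K$. The only derivative vertices come from $\Gamma_1$, which enters linearly, so the full and strict variants coincide. Write $G=g\,\delta+\mathcal G$, with
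\begin{equation}
\mathcal G=g(-R+C+\dots)g,\qquad C=RgR .
\end{equation}
Let $\delta\mathcal G$ and $\delta C$ be the variations under $R\to R+\bar\sigma\dot R$. We have
\begin{align}
\Gamma_1^{(2)}(x,x')={}&\tfrac12\big(U_{\phi\phi\phi\phi}-2gU_{\phi\phi\phi}^2\big)\mathcal G(x,x)\,\delta(r)\nonumber\\
&-\tfrac12U_{\phi\phi\phi}(x)U_{\phi\phi\phi}(x')\,\mathcal G(x,x')^2 .
\end{align}
Equation (\ref{two}) reads $\mathcal A=\frac12{\rm Tr}\,\delta\mathcal G\,\Gamma_1^{(2)}$. The first line puts no derivative on $\delta\mathcal G$ and is unaffected by the truncation. It gives the variation of a covariant multiple of $\mathcal G(x,x)^2$ and drops out of $\mathcal F$. Since $g^3U_{\phi\phi\phi}=-g'$, the second line gives, for $n=4$,
\begin{equation}
\mathcal A=-\tfrac14\int_{xx'}g'(x)g'(x')\big[(R^2)_s\,\delta C+2\bar\sigma\dot M_0\,RC\big].
\end{equation}
Here $(f)_s$ is the gradient expansion of the kernel $f$ through order $2s$. The single line $\dot R$ has again been reduced to $\dot M_0$ by the truncation.

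In rule (\ref{rule}), the terms that exchange $\bar\sigma$ between two parallel lines cancel, and so do those that exchange it between the two lines of $C$. What remains is
\begin{align}
\mathcal F&=-\tfrac14\int_{xx'}g'(x)g'(x')\,\Lambda(r)\,\big[\bar\sigma\dot C-\delta C\big],\nonumber\\
\Lambda&=2\dot M_0R-(H)_s .
\label{F2}
\end{align}

This also provides a check of Eq.~(\ref{F1}). For $\eta=0$ and constant $Z$, the kinetic term can be absorbed into $R$. Equation (\ref{F1}) must then follow from Eq.~(\ref{F2}) by $R\to R-Z\nabla^2\delta$ at fixed $\dot R$. It does: the variation of $\Lambda$ gives the last line of Eq.~(\ref{F1}), and that of the undotted line in $C$ gives the other two, up to a total derivative.

Now take $s=1$, so that $\hat\Lambda=2\dot M_0\hat R-\dot N_0+\dot N_1q^2/6$. Let $z$ be the middle point of $C$, and put $r_1=x-z$ and $r_2=x'-z$. By symmetry, the bracket in Eq.~(\ref{F2}) may be replaced by $\int_zg(z)\,b\cdot r_2\,\dot R(r_1)R(r_2)$. Expanding about $z$ to first order, we obtain
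\begin{align}
\mathcal F&=-\frac Q{24}\int_xg\;b\cdot\partial(g'^2),\label{fact}\\
Q&=\int_q\hat\Lambda\,\big(\nabla\dot{\hat R}\cdot\nabla\hat R-\dot{\hat R}\,\nabla^2\hat R\big).\nonumber
\end{align}
The violation has factorized into a functional of the fields and a functional of the regulator.

Consider the first factor. Put $\gamma=e+1=2D/D_R$ and $p=2D_{\mathcal O}/D_R$. Then $w'\propto J^\gamma(1+\varepsilon)$, with $\varepsilon\propto pA_{\mathcal O}KJ^{p-1-\gamma}$, and
\begin{align}
g&\propto J^e[\gamma+(p-1)\varepsilon],\nonumber\\
g'&\propto J^{e-1}[\gamma e+(p-1)(p-2)\varepsilon].
\end{align}
The integral in Eq.~(\ref{fact}) vanishes at $K=0$. Its part linear in $K$ is a nonzero multiple of
\begin{equation}
-2e^2\gamma^2(p-1)(p-\gamma)\int_x\varepsilon\,J^{3e-3}\,b\cdot\partial J .
\label{field}
\end{equation}
This vanishes only for $p=0,\gamma,1$, which are the three dimensions excluded in (II).

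We now show that $Q>0$. Let $T=\int_q\hat R(\nabla\hat R)^2$ and $S=\int_qq^2(\nabla\hat R)^2$. Using $\dot{\hat R}=(2-\eta-q\cdot\nabla)\hat R$ and integrating by parts, we find
\begin{equation}
Q=2\dot M_0\dot T-\dot N_0\dot N_1+\tfrac16\dot N_1\big[(5-2\eta)S-3(2-\eta)N_0\big],
\end{equation}
with $\dot T=(7-3\eta)T$. Since $N_1=\int_q(\nabla\hat R)^2$, this can be written as
\begin{equation}
\frac{Q}{2(5-2\eta)}=\int_q(\nabla\hat R)^2\big[k_1M_0\hat R+k_2N_1q^2-k_3N_0\big],
\label{Q}
\end{equation}
where
\begin{equation}
k_1=\frac{(5-\eta)(7-3\eta)}{5-2\eta},\quad k_2=\frac{5-2\eta}{12},\quad k_3=4-\frac{5\eta}4 .
\end{equation}
In our window, $k_1-k_3\ge2.9$, $0<2k_3-k_1\le1$ and $k_2-k_3/\pi^2>0.007$.

The bracket in Eq.~(\ref{Q}) is positive at every $q_0>0$. Let $\lambda=\hat R(q_0)$, and put $\chi=\hat R-\lambda$ on the ball $|q|\le q_0$, whose volume is $\mathcal V$. Outside the ball, $0\le\hat R\le\lambda$, so $k_3\hat R^2-k_1\lambda\hat R\le0$. Hence
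\begin{align}
&k_3N_0-k_1\lambda M_0\nonumber\\
&\quad\le k_3\!\int\!\chi^2+(2k_3-k_1)\lambda\!\int\!\chi-(k_1-k_3)\lambda^2\mathcal V\nonumber\\
&\quad\le k_3\!\int\!\chi^2+\frac{(2k_3-k_1)^2}{4(k_1-k_3)\mathcal V}\Big(\int\!\chi\Big)^2 .
\end{align}
The function $\chi$ vanishes on the boundary of the ball. The lowest Dirichlet eigenvalue gives $\int\chi^2\le q_0^2N_1/\pi^2$. Applying Cauchy--Schwarz to $\int\chi=-\frac13\int q\cdot\nabla\chi$ gives $(\int\chi)^2\le\mathcal Vq_0^2N_1/15$. The bracket is therefore at least
\begin{equation}
q_0^2N_1\Big[k_2-\frac{k_3}{\pi^2}-\frac1{174}\Big]>10^{-3}\,q_0^2N_1 .
\end{equation}
Thus $Q>0$, which proves (II).

The same proof covers the singlet operators of the O($N$) models studied in Ref.~\cite{CDW}, with regularity defined in terms of $|\phi|$. The factor $Q$ is unchanged, and the field factor becomes $\int g_{cd}\,b\cdot\partial(w_{abc}w_{abd})$. For a field of fixed direction, with $g_T=w'/J$, it equals
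\begin{equation}
\int_x\big[g\,b\cdot\partial(g'^2)+(N-1)(g+2g_T)\,b\cdot\partial(g_T'^2)\big].
\end{equation}
Here $g_T\propto J^e(1+\varepsilon)$ and $g_T'\propto J^{e-1}[e+(p-2)\varepsilon]$. The factor $\gamma^2(p-1)(p-\gamma)$ in Eq.~(\ref{field}) is then replaced by
\begin{equation}
\gamma^2(p-1)(p-\gamma)+(N-1)(4p-3\gamma-2).
\end{equation}
The constraint fails whenever this number and $p$ are nonzero.

{\it Restoring the identity at order four.} At order $\mathcal O(\partial^4)$ and $K=0$, there is a single vector structure \cite{BDTW}, so that
\begin{equation}
\Sigma=\int_xf(\phi)\,b\cdot\partial\phi\,(\partial\phi)^2
\end{equation}
with $f$ smooth and odd. The lowest operator of this form is known to be redundant, that is, proportional to the equation of motion \cite{Meneses,DPTW}. Reference \cite{DPTW} also shows that a redundant vector operator does not break conformal invariance. We apply this idea to the whole function $f$, with redundancy understood as a change of the mean field \cite{DM}.

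Consider the variation $h(\phi)\,b\cdot\partial\phi$. The potential changes by a total derivative. The four-derivative terms give five derivatives, which is beyond the order retained. By Eq.~(\ref{ibp}), the kinetic term changes by
\begin{equation}
\int_x\tfrac12\big[(hZ)_\phi-hZ_\phi\big]\,b\cdot\partial\phi\,(\partial\phi)^2,
\end{equation}
in which the bracket equals $Zh_\phi$. The special conformal identity therefore holds exactly at this order, at all values of the field, for
\begin{align}
\delta\phi&=(\xi\cdot\partial+D\sigma)\phi+h(\phi)\,b\cdot\partial\phi,\nonumber\\
h(\phi)&=-2\int_0^\phi d\varphi\,\frac{f(\varphi)}{Z(\varphi)} .
\end{align}
The function $h$ is smooth and even, so the $\mathbb Z_2$ symmetry is preserved. The fixed point and its exponents are unchanged. This proves (III). At this order, the PMC thus measures how far the order parameter is from transforming linearly. By (I), no regulator makes it do so in the full DE.

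{\it Conclusions.} We have obtained closed expressions, Eqs.~(\ref{main}) and (\ref{fact}), for terms in the violation of the special conformal identity by the DE in three dimensions. They show that the violation cannot be tuned away. This holds for every regulator at every order from four on in the full DE. It also holds for every non-increasing regulator and every regular nontrivial scalar operator at order two. A regulator can at best cancel the constraint at particular values of the field, so the PMC always involves the choice of a norm. The source-free violation at order four can nevertheless be removed completely, by a change of the generator.

These results give no lower bound on the size of the violation at small field, and they are compatible with its observed decrease from order two to order four \cite{ITD}. They yield no new exponents and do not explain why the PMC and the PMS agree so closely. Statement (I) is not proved for the strict variant. At order four, that variant changes the coefficient $p_2$ in Eq.~(\ref{s2}) by an amount that depends on the projection rule, and we have not determined the resulting sign.

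\end{document}
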